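\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[dvipsnames]{xcolor}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=brown,linkcolor=blue,urlcolor=black}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Alex}{\mathsf{A}}
\newcommand{\Reid}{\mathsf{R}}
\newcommand{\Zf}{\mathsf{Z}}
\newcommand{\Cob}{\mathsf{Cob}}
\newcommand{\PMod}{\mathsf{grMod}}
\newcommand{\Z}{\mathbb{Z}}

\title[The Alexander and Reidemeister functors]{A short construction of the\\ Alexander and Reidemeister functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a commutative ring and let $G$ be a group of units of $R$.
Florens and Massuyeau have constructed two monoidal functors on the category of $3$-dimensional cobordisms with a representation in $G$:
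the ``Alexander functor'', for $G$ free abelian and $R=\Z[G]$, and the ``Reidemeister functor'', for $R$ a field.
We obtain both from one formula, which is valid over any $R$.
One presents the cobordism by generators and relators, multiplies by the exterior product of the relators,
and integrates out the generators that do not belong to the top surface.
Compatibility with composition and tensor product then comes down to the Fubini rule for the Berezin integral,
and it requires no case distinction.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
{\footnotesize \tableofcontents}

\section{Introduction}

Let $F_g$ be a compact connected oriented surface of genus $g\geq 0$ with boundary $S^1$ and base point $\star\in S^1$.
A \emph{cobordism} $g_-\to g_+$ is a compact connected oriented $3$-manifold $M$ whose boundary is parametrized by an orientation-preserving homeomorphism
$$
m:\ -F_{g_-}\cup \big(S^1\times[-1,1]\big)\cup F_{g_+}\longrightarrow \partial M.
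$$
It is considered up to homeomorphisms that respect the parametrization, and its \emph{degree} is $g_+-g_-$.
We write $m_\pm:F_{g_\pm}\to M$ for the inclusions of the top and bottom surfaces.
Cobordisms are composed by stacking, and they are tensored by taking boundary-connected sums.
This is the monoidal category $\Cob$ of Crane and Yetter \cite{CY}.

Given an abelian group $G$, one can decorate this category with representations.
The objects of $\Cob_G$ are the pairs $(g,\varphi)$ with $\varphi:H_1(F_g)\to G$ a homomorphism.
The morphisms $(g_-,\varphi_-)\to(g_+,\varphi_+)$ are the pairs $(M,\varphi)$ where $M$ is a cobordism
and $\varphi:H_1(M)\to G$ restricts to $\varphi_\pm$ on $F_{g_\pm}$.
A composite or a tensor product carries the unique homomorphism that extends those of its two pieces.

Suppose now that $G$ is a group of units of a commutative ring $R$.
We denote by $\PMod_{R,\pm G}$ the category of $\Z$-graded $R$-modules and homogeneous linear maps of any degree,
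two maps being identified when they differ by a factor in $\pm G$.
Maps are tensored with the Koszul sign: $(a\otimes b)(u\otimes v)=(-1)^{|b||u|}a(u)\otimes b(v)$.

The main theorems of Florens and Massuyeau \cite[Theorems I and II]{FM} provide two monoidal functors $\Cob_G\to\PMod_{R,\pm G}$.
The \emph{Alexander functor} $\Alex$ is defined when $G$ is finitely generated free abelian and $R=\Z[G]$, and it extends the Alexander polynomial.
The \emph{Reidemeister functor} $\Reid$ is defined when $R$ is a field, and it extends the abelian Reidemeister torsions.
We give a short proof of these two theorems, in the following common form.

\medskip\noindent
\textbf{Theorem A.}
{\it For every commutative ring $R$ and every subgroup $G\subset R^\times$, formula \eqref{eq:intro} below defines a monoidal functor
$$
\Zf:\Cob_G\longrightarrow \PMod_{R,\pm G}
$$
which preserves degrees and sends the object $(g,\varphi)$ to $\Lambda H_1^\varphi(F_g,\star)$.}

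\medskip\noindent
\textbf{Theorem B.}
{\it If $G$ is finitely generated free abelian and $R=\Z[G]$, then $\Zf=\Alex$. If $R$ is a field, then $\Zf=\Reid$.}

\medskip
To write the formula, we replace $M$ by a $2$-complex with one vertex whose edges include a system of generators for each of the two surfaces.
Let $\rho$ be the exterior product of the twisted boundaries of the $2$-cells, and let $S$ be the set of edges that do not come from the top surface. Then
\begin{equation}\label{eq:intro}
\Zf(M,\varphi)(x)=\int_S\rho\wedge x,
\end{equation}
where $\int_S$ is the Berezin integral, which extracts the coefficient of the product of the elements of $S$.
When two cobordisms are stacked, their multivectors $\rho$ are multiplied and their sets $S$ are juxtaposed.
The upper relators do not involve the lower set $S$, so they can be taken out of the inner integral.
This is the whole reason for functoriality.

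In \cite{FM}, the functors are defined implicitly, through a pairing, from a linear form on an exterior power of the twisted homology of $M$.
Each of them has its own proof, and both proofs of functoriality expand a determinant over the subsets of a basis for the middle surface.
The proof for $\Reid$ also computes the torsion of a Mayer--Vietoris sequence,
and it treats separately the cases where one of three second homology groups is non-zero or where a family of vectors is not a basis.
None of these steps is needed here, because \eqref{eq:intro} is a chain-level formula that is polynomial in the relators.
We use no lemma of \cite{FM}.
Apart from elementary topology, our inputs are the classical properties of torsion listed in the appendix;
in one form or another they are also used in \cite{FM}, and they can be dispensed with in the case of $\Alex$ (Remark~\ref{rem:units}).

Several ingredients come from earlier work.
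Multiplying by the product of the relators is how Lescop defines her Alexander function \cite{Lescop}.
Presentations that contain the generators of the middle surface are used in \cite[\S 2.3]{FM},
and the expression of the Reidemeister function as a single determinant is obtained in \cite[\S 5.1]{FM}, after the functor $\Reid$ has been built.
Berezin's calculus \cite{Berezin} was applied to the Alexander polynomial by Kauffman and Saleur \cite{KS}.
The idea of gluing by integration over anticommuting variables is not new either.
Korepanov \cite{Korepanov} uses it for the torsions of certain geometric complexes attached to triangulations,
and Archibald \cite{Archibald}, in work with Bar-Natan, glues Alexander invariants of tangle diagrams by interior products.
Our contribution is to take such a formula as the definition of the functor on $\Cob_G$, and to see that the theorems of \cite{FM} follow from it directly.

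Among related constructions, the untwisted case is essentially the TQFT of Frohman and Nicas \cite{FN}.
Versions for tangles and ribbon tangles are given in \cite{BCF,DF}; the proof of functoriality in \cite{DF} follows that of \cite{FM}.
Recently, Manion and Rutter \cite{MR} extended the Frohman--Nicas TQFT to sutured cobordisms by computations with Heegaard diagrams,
and they related the decategorification of bordered sutured Floer homology to a sutured version of $\Alex$.

Theorem A is proved in \S\ref{sec:Z}. The definitions of $\Alex$ and $\Reid$ are recalled in \S\ref{sec:comparison}, where Theorem B is proved.
The appendix states the facts (W1)--(W4) about simple homotopy equivalences that are quoted along the way.

\medskip\noindent
\textbf{Notation and conventions.}
The ring $R$ and the group $G\subset R^\times$ are fixed throughout, and $\doteq$ means equality up to a factor in $\pm G$.
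In an identity between maps, this factor does not depend on the argument.
For a connected CW-complex $X$, a subcomplex $Y$ containing the base point and a homomorphism $\varphi:H_1(X)\to G$, we set
$$
C^\varphi(X,Y):=R\otimes_{\Z[H_1(X)]}C(\widehat X,\widehat Y),
$$
where $\widehat X$ is the maximal abelian cover and $\widehat Y$ is the preimage of $Y$. Its homology is $H^\varphi_*(X,Y)$.
A \emph{cellular basis} is obtained by ordering, orienting and lifting the cells.
Pull-backs of $\varphi$ keep the name $\varphi$.

The surface $F_g$ is the boundary-connected sum of $g$ copies of $F_1$, the sums being made along arcs that end at $\star$.
We fix a wedge $\Gamma_1$ of two oriented circles, based at $\star$, onto which $F_1$ collapses.
Thus $F_g$ collapses onto a wedge $\Gamma_g$ of $2g$ circles, and $\Gamma_{g+h}=\Gamma_g\vee\Gamma_h$.
These circles form a basis of the $R$-module $H_1^\varphi(F_g,\star)=C_1^\varphi(\Gamma_g,\star)$.

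\section{The functor $\Zf$}\label{sec:Z}

We begin with the rules of integration and with the $2$-complexes that will stand for cobordisms. We then define $\Zf$ and prove Theorem A.

\subsection{The Berezin integral}

Let $R^E$ be the free module on a finite set $E$, and let $S\subset E$ be an ordered subset.
For $P\subset S$, let $e_P\in\Lambda R^E$ be the product of the elements of $P$ in their order.
Every $u\in\Lambda R^E$ can be written uniquely as $u=\sum_{P\subset S}e_P\wedge a_P$ with $a_P\in\Lambda R^{E\setminus S}$, and we set
$$
\int_S u:=a_S\ \in\Lambda R^{E\setminus S}.
$$
This linear map has degree $-|S|$. It is not affected by enlarging $E$, and it changes by a global sign when $S$ is reordered.
The integral over $E$ of a product of $|E|$ vectors is their determinant.

Let $a\in\Lambda R^{E\setminus S}$ be homogeneous, let $T\subset E\setminus S$ be another ordered subset, and order $S\sqcup T$ with $S$ first.
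The following rules are clear on monomials:
\begin{gather}
\label{eq:constants}
\int_S u\wedge a=\Big(\int_S u\Big)\wedge a,\qquad \int_S a\wedge u=(-1)^{|S||a|}\,a\wedge\int_S u,\\
\label{eq:Fubini}
\int_{S\sqcup T}u=\int_T\int_S u.
\end{gather}

\subsection{Models of a cobordism}

Let $M:g_-\to g_+$ be a cobordism.
We contract the interval $I:=m(\star\times[-1,1])$ to a point, so that the two surfaces have the same base point $\star\in M/I$.
The projection $M\to M/I$ is a simple homotopy equivalence by (W2).
Let $\Gamma_\pm$ be a copy of $\Gamma_{g_\pm}$.

\begin{definition}
A \emph{model} of $M$ is a finite CW-complex $X$ of dimension at most $2$, with a single vertex $\star$ and containing $\Gamma_-\vee\Gamma_+$ as a subcomplex,
together with a simple homotopy equivalence $p:X\to M/I$ that restricts to $m_\pm$ on $\Gamma_\pm$.
\end{definition}

\begin{lemma}\label{lem:existence}
Every cobordism has a model.
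\end{lemma}

\begin{proof}
As $M$ is connected and has non-empty boundary, a triangulation of $M$ collapses onto a subcomplex of dimension at most $2$.
Contracting a maximal tree gives a complex $Y$ with one vertex and, by (W1) and (W2), a based simple homotopy equivalence $q:Y\to M/I$.
For each circle $e$ of $\Gamma_\pm$, choose an edge-loop $w_e$ of $Y$ such that $q(w_e)$ is homotopic to $m_\pm(e)$ as a based loop.
Let $X$ be obtained from $Y\vee\Gamma_-\vee\Gamma_+$ by attaching a $2$-cell along each loop $e\,w_e^{-1}$.
The homotopies extend $q\vee m_-\vee m_+$ to a map $p:X\to M/I$.
Since $X$ collapses onto $Y$, the map $p$ is a simple homotopy equivalence.
\end{proof}

\subsection{Definition of $\Zf$}\label{subsec:definition}

On objects, we set $\Zf(g,\varphi):=\Lambda H_1^\varphi(F_g,\star)$.
Let now $(M,\varphi):(g_-,\varphi_-)\to(g_+,\varphi_+)$ be a morphism and let $X$ be a model of $M$.
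Denote by $E$ the set of edges of $X$, each with an orientation, and by $E_\pm\subset E$ the set of edges of $\Gamma_\pm$.
We set $S:=E\setminus E_+$, and we order $E=S\sqcup E_+$ with $S$ first.

Lifting the edges from the base point identifies $C^\varphi(X,\star)$ with a two-term complex
$$
\partial:C_2\longrightarrow C_1=R^E,
$$
and it identifies $H_\pm:=H_1^{\varphi_\pm}(F_{g_\pm},\star)$ with $R^{E_\pm}\subset C_1$.
Choose a cellular basis $c=(c_1,\dots,c_r)$ of $C_2$. We call the vectors $\partial c_i$ the \emph{relators} of $X$.
In terms of Fox derivatives, a $2$-cell attached along the word $w$ has relator $\sum_{e\in E}\varphi(\partial w/\partial e)\,e$,
so the relator depends only on $w$ and on the values of $\varphi$ on its letters. We set
$$
\rho:=\partial c_1\wedge\cdots\wedge\partial c_r\ \in\Lambda^r R^E
$$
and we define
$$
\Zf_X:\Lambda H_-\longrightarrow\Lambda H_+,\qquad \Zf_X(x):=\int_S\rho\wedge x.
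$$
Since $\chi(X)=\chi(M)=\chi(\partial M)/2$, we have
$$
|E|-r=g,\qquad\text{where } g:=g_-+g_+.
$$
Hence $\Zf_X$ has degree $r-|S|=g_+-g_-$, which is the degree of $M$.

Let $\omega:\Lambda^{2g_+}H_+\to R$ be the volume form given by $\int_{E_+}$. By \eqref{eq:constants} and \eqref{eq:Fubini},
\begin{equation}\label{eq:pairing}
\omega\big(\Zf_X(x)\wedge y\big)=\int_E\rho\wedge x\wedge y
\qquad\text{for } x\in\Lambda^jH_-,\ y\in\Lambda^{g-j}H_+.
\end{equation}
This identity determines $\Zf_X$, because the pairing defined by $\omega$ on $\Lambda H_+$ is perfect.

The next lemma is the usual invariance of torsion, which is particularly easy for two-term complexes.

\begin{lemma}\label{lem:invariance}
If $X$ and $X'$ are models of $M$, with any choices of cellular bases as above, then $\Zf_X\doteq\Zf_{X'}$.
\end{lemma}

\begin{proof}
We put a prime on everything that relates to $X'$.
Since $p'$ is a homotopy equivalence and agrees with $p$ on the subcomplex $\Gamma_-\vee\Gamma_+$,
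there is a cellular map $f:X\to X'$ which is the identity on that subcomplex and satisfies $p'f\simeq p$.
It is a simple homotopy equivalence by (W1).
Let $f_i:C_i\to C'_i$ be the induced chain map. Its mapping cone is the exact sequence
$$
0\longrightarrow C_2\stackrel{\alpha}{\longrightarrow}C_2'\oplus C_1\stackrel{\beta}{\longrightarrow}C_1'\longrightarrow0,
\qquad \alpha=(-f_2,\partial),\quad \beta=\partial'+f_1.
$$
Choose a section $\sigma$ of $\beta$.
By (W3), the determinant $t$ of the isomorphism $\alpha+\sigma:C_2\oplus C_1'\to C_2'\oplus C_1$ belongs to $\pm G$.

Let $u=(u_1,\dots,u_g)$ be any family in $C_1$.
We compute in two ways the determinant of the family $(\alpha c,\,c',\,u)$ in $C_2'\oplus C_1$.
Subtracting combinations of the $c'_k$ from the $\alpha c_i$ turns it into $(\partial c,\,c',\,u)$.
So the determinant is $\pm\det(\partial c,u)$, with a sign independent of $u$.
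On the other hand, every vector $v$ differs from $\sigma\beta v$ by a combination of the $\alpha c_i$.
So the family can also be turned into $(\alpha c,\,\sigma\partial'c',\,\sigma f_1u)$, which is the image of $(c,\,\partial'c',\,f_1u)$ under $\alpha+\sigma$.
Its determinant is $t\det(\partial'c',f_1u)$. Therefore
$$
\int_E\rho\wedge u_1\wedge\cdots\wedge u_g=\pm t\int_{E'}\rho'\wedge f_1u_1\wedge\cdots\wedge f_1u_g .
$$
As $f_1$ is the identity on $H_-\oplus H_+$, the lemma follows from \eqref{eq:pairing}.
\end{proof}

By (W1), an equivalence of cobordisms carries models to models. Hence
$$
\Zf(M,\varphi):=\Zf_X
$$
is a well-defined morphism of $\PMod_{R,\pm G}$.

\subsection{Monoidality and functoriality of $\Zf$}

The unit object is sent to $\Lambda 0=R$.
Since $\Gamma_{g+h}=\Gamma_g\vee\Gamma_h$, the map $x\otimes x'\mapsto x\wedge x'$ identifies
$\Zf(g,\varphi)\otimes\Zf(h,\psi)$ with $\Zf\big((g,\varphi)\otimes(h,\psi)\big)$, and these identifications are associative and unital.
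Theorem A is thus reduced to the two lemmas below.
In their proofs, $X$ is a model of $M$, $X'$ is a model of $N$, and primes refer to $X'$.

\begin{lemma}\label{lem:monoidality}
All morphisms $(M,\varphi)$ and $(N,\psi)$ of $\Cob_G$ satisfy
$$
\Zf\big((M,\varphi)\otimes(N,\psi)\big)\doteq\Zf(M,\varphi)\otimes\Zf(N,\psi).
$$
\end{lemma}

\begin{proof}
The boundary-connected sum is made along a disk $D$ containing $I$, so that $(M\otimes N)/I=M/I\cup_{D/I}N/I$.
By (W2), $X\vee X'$ is a model of $M\otimes N$.
The product of its relators is $\rho\wedge\rho'$, and the edges to be integrated out are those of $S\sqcup S'$.
Let $d:=r-|S|$ and $d':=r'-|S'|$ be the degrees of $M$ and $N$.
For $x\in\Lambda^jH_-$ and $x'\in\Lambda H'_-$, the rules \eqref{eq:constants} and \eqref{eq:Fubini} give
\begin{align*}
\Zf_{X\vee X'}(x\wedge x')
&=(-1)^{r'j}\int_{S'}\int_S(\rho\wedge x)\wedge(\rho'\wedge x')\\
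&=(-1)^{r'j}\int_{S'}\Zf_X(x)\wedge(\rho'\wedge x')\\
&=(-1)^{|S'|d}\cdot(-1)^{d'j}\,\Zf_X(x)\wedge\Zf_{X'}(x').
\end{align*}
The first sign is a constant and the second one is the Koszul sign.
\end{proof}

\begin{lemma}\label{lem:functoriality}
The assignment $\Zf$ preserves identities, and all composable morphisms of $\Cob_G$ satisfy
$$
\Zf\big((N,\psi)\circ(M,\varphi)\big)\doteq\Zf(N,\psi)\circ\Zf(M,\varphi).
$$
\end{lemma}

\begin{proof}
Let $F_k$ be the middle surface, so that $(N\circ M)/I=M/I\cup_{F_k}N/I$.
By (W2), the union $X'':=X\cup_{\Gamma_k}X'$, in which $E_+$ is identified with $E'_-$, is a model of $N\circ M$.
The product of its relators is $\rho'\wedge\rho$, and the edges to be integrated out are those of $S\sqcup S'$.
No edge of $S$ belongs to $X'$, so none occurs in $\rho'$. Hence
$$
\Zf_{X''}(x)=\int_{S'}\int_S\rho'\wedge\rho\wedge x
=(-1)^{|S|r'}\int_{S'}\rho'\wedge\int_S\rho\wedge x
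=(-1)^{|S|r'}\,\Zf_{X'}\big(\Zf_X(x)\big).
$$

The identity of an object $(k,\varphi)$ is the cylinder $F_k\times[-1,1]$, which collapses onto $\Gamma_k\times[-1,1]$.
So it has the model $X:=(\Gamma_k\times[-1,1])/I$.
The edges of $X$ are the bottom and top copies $e^-,e^+$ of the circles $e$ of $\Gamma_k$, the relators are the $e^--e^+$, and $S=E_-$.
In particular $\int_S\rho=1$ for a suitable order.
Let $x^-\in\Lambda H_-$ and $x^+\in\Lambda H_+$ be the two copies of an element $x\in \Zf(k,\varphi)$.
Their difference lies in the ideal generated by the relators, and $\rho$ annihilates this ideal. Therefore
$$
\Zf_X(x^-)=\int_S\rho\wedge x^+=\Big(\int_S\rho\Big)\,x^+=x^+. \qedhere
$$
\end{proof}

\begin{remark}\label{rem:units}
Simplicity of the homotopy equivalences has been used only to know that the unit $t$ of Lemma~\ref{lem:invariance} lies in $\pm G$.
This is automatic when $R^\times=\pm G$, for instance when $G$ is free abelian and $R=\Z[G]$.
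In that case the word ``simple'' can be deleted throughout, and no torsion theory is involved.
\end{remark}

\section{Recovering the Alexander and Reidemeister functors}\label{sec:comparison}

In this section we prove Theorem B.
We fix a morphism $(M,\varphi)$ and a model $X$, with the notation of \S\ref{subsec:definition}.
The maps $X\to M/I\leftarrow M$ identify the module $H:=H_1^\varphi(M,I)\simeq H_1^\varphi(M,\star)$ with $C_1/\partial C_2$.
Under this identification, $m_\pm:H_\pm\to H$ is induced by the inclusion $H_\pm\subset C_1$.

\subsection{The definitions of $\Alex$ and $\Reid$}

On objects, $\Alex$ and $\Reid$ coincide with $\Zf$.
On morphisms, both are obtained in \cite[\S 2.2, \S 4.2]{FM} from a linear form $\mathcal F:\Lambda^gH\to R$, which is defined up to $\pm G$.
The image of $(M,\varphi)$ is the map $\mathsf F:\Lambda H_-\to\Lambda H_+$ of degree $g_+-g_-$ such that
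\begin{equation}\label{eq:FM}
\omega\big(\mathsf F(x)\wedge y\big)=\mathcal F\big(\Lambda^jm_-(x)\wedge\Lambda^{g-j}m_+(y)\big)
\qquad\text{for } x\in\Lambda^jH_-,\ y\in\Lambda^{g-j}H_+.
\end{equation}
(The volume form in \cite{FM} is any one that is defined over $\Z[H_1(F_{g_+})]$, and our $\omega$ is of this kind.)

For $\Alex$, the form $\mathcal F$ is Lescop's Alexander function.
One takes any presentation of $H$ with $g$ more generators than relations.
Then $\mathcal F(u_1\wedge\cdots\wedge u_g)$ is the determinant of the relations followed by lifts of $u_1,\dots,u_g$.

For $\Reid$, the form $\mathcal F$ is the Reidemeister function.
If $u=(u_1,\dots,u_g)$ is a basis of $H$, then the homology of $C^\varphi(M,\star)$ is concentrated in degree $1$,
and $\mathcal F(u_1\wedge\cdots\wedge u_g)$ is the torsion of this complex for a cellular basis and the homological basis $u$.
If $u$ is not a basis, the value is $0$.

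\subsection{Proof of Theorem B}

Comparing \eqref{eq:FM} with \eqref{eq:pairing}, we see that it is enough to show that
\begin{equation}\label{eq:determinant}
\mathcal F(u_1\wedge\cdots\wedge u_g)\doteq\det(\partial c,\widetilde u),
\end{equation}
where $\widetilde u$ is a lift to $C_1$ of the family $u$.
For $\Alex$, this is the definition of $\mathcal F$ applied to the presentation $\partial:C_2\to C_1$ of $H$.

Let now $R$ be a field. We have $\dim H\geq|E|-r=g$.
If $u$ is not a basis of $H$, then it does not span $H$, so $(\partial c,\widetilde u)$ does not span $C_1$ and both sides of \eqref{eq:determinant} vanish.
If $u$ is a basis, then $\partial$ is injective and $\det(\partial c,\widetilde u)$ is, by definition, the torsion of $C^\varphi(X,\star)$ for the homological basis $u$.
By (W4), it agrees with the torsion of $C^\varphi(M,\star)$ up to a factor in $\pm G$.
This factor does not depend on $u$, since both sides are linear forms on the line $\Lambda^gH$. \qed

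\medskip
Two further results of \cite{FM} can be read off from the formula.

\begin{remark}
Formula \eqref{eq:intro} commutes with any ring homomorphism $R\to R'$ that sends $G$ into a chosen group of units of $R'$.
For the inclusion of $\Z[G]$ in its field of fractions, with $G$ finitely generated free abelian, this is the comparison of $\Alex$ with $\Reid$ in \cite[\S 5.2]{FM}.
More generally, $\Reid$ is always obtained by extension of scalars from the functor $\Zf$ over $\Z[G]$, even when $G$ has torsion.
\end{remark}

\begin{example}
Suppose that $g_-=g_+$ and that $m_+:H_+\to H$ is an isomorphism.
Every $v\in H_-$ is then congruent to $m_+^{-1}m_-(v)\in H_+$ modulo the relators. Arguing as for the cylinder, we get
$$
\Zf(M,\varphi)\doteq\Big(\int_S\rho\Big)\cdot\Lambda\big(m_+^{-1}m_-\big).
$$
The scalar $\int_S\rho$ is the determinant of the boundary operator of $C^\varphi(X,\Gamma_+)$, that is, the torsion of $M$ relative to its top surface.
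This is the formula of \cite[\S 7.3]{FM} for homology cobordisms.
\end{example}

\appendix

\section{Classical facts on simple homotopy equivalences}

All CW-complexes are finite and connected.
A homotopy equivalence is \emph{simple} if its Whitehead torsion vanishes.
For (W1)--(W3), see \cite[\S\S 22--23]{Cohen} or \cite[Chapter 2]{Lueck}.

\medskip\noindent
\textbf{(W1)} {\it The class of simple homotopy equivalences is closed under homotopy, composition and homotopy inversion.
It contains the inclusion $L\subset K$ whenever $K$ collapses onto $L$, and it contains all homeomorphisms.}

\smallskip
The last statement is Chapman's theorem \cite{Chapman}.
For $3$-manifolds it already follows from Moise's theorem \cite{Moise} and the invariance of torsion under subdivision.
It allows us to triangulate cobordisms as we please; we do so in such a way that $I$, and the surface or disk along which a gluing is made, are subcomplexes.

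\medskip\noindent
\textbf{(W2)} {\it Consider diagrams $K_1\supset K_0\to K_2$ and $L_1\supset L_0\to L_2$, each made of the inclusion of a subcomplex and a cellular map.
If three simple homotopy equivalences $K_i\to L_i$ commute with these diagrams, then the induced map $K_1\cup_{K_0}K_2\to L_1\cup_{L_0}L_2$ is a simple homotopy equivalence.}

\smallskip
This is the sum theorem. In particular, the projection $K\to K/T$ is simple for any tree $T\subset K$.

\medskip\noindent
\textbf{(W3)} {\it Let $f:K\to L$ be a cellular simple homotopy equivalence preserving a base vertex $\star$, and let $\varphi:H_1(L)\to G$ be a homomorphism.
Then the mapping cone of $C^\varphi(K,\star)\to C^\varphi(L,\star)$ is acyclic, and its torsion in cellular bases belongs to $\pm G$.}

\smallskip
Indeed, this torsion is the image of the Whitehead torsion of $f$ under the map $\operatorname{Wh}(\pi_1(L))\to R^\times/\pm G$ given by $\varphi$ and the determinant.
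Working relative to $\star$ only removes the subcomplex $R\stackrel{1}{\to}R$ from the cone.
For a short exact sequence of based free modules, with injection $\alpha$ and a section $\sigma$ of the surjection, the torsion is $\det(\alpha+\sigma)^{\pm1}$.

\medskip\noindent
\textbf{(W4)} {\it In the situation of {\rm(W3)}, suppose that $R$ is a field and let $u$ be a homological basis of $C^\varphi(K,\star)$.
Then, in cellular bases, the torsion of $C^\varphi(K,\star)$ for $u$ and the torsion of $C^\varphi(L,\star)$ for $f(u)$ agree up to a factor in $\pm G$.}

\smallskip
This follows from (W3) and \cite[Theorem 3.2]{Milnor}, applied to the short exact sequence of the mapping cone. It is used only for Theorem B.
We normalize torsions as in \cite[Appendix A]{FM}: a complex reduced to an injective map $\partial:C_2\to C_1$,
with basis $c$ in degree $2$ and homological basis $u$, has torsion $\det(\partial c,\widetilde u)$.

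\end{document}
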